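# An elementary construction of the $\Phi^4_3$ measure on closed Riemannian 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul, Dang, Ferdinand & Tô obtained the $\Phi^4_3$ measure on any closed Riemannian 3-manifold from a singular stochastic PDE renormalized by metric-independent constants. We give a short proof of their theorems from classical properties of the heat kernel and Wick's formula. Differentiation in a scale parameter yields an explicit change of unknown whose error is computed by the Leibniz rule. The singular products that remain are controlled by a single lemma on two averaged Wick powers. No microlocal analysis, commutator estimate or power counting theorem is used. The uniqueness, covariance and non-Gaussianity of the measure are proved as well.

## 1 – Introduction

A Gibbs measure $e^{-S(\sigma)}d\sigma$ on the fields over a finite graph is the equilibrium of the diffusion $d\sigma_t=-\nabla S(\sigma_t)dt+\sqrt2\,dw_t$. Parisi & Wu [PW] proposed to define continuum field theories by the same recipe. Let $M$ be a closed connected Riemannian 3-manifold and set $P=1-\Delta$. For the action $\int_M(\frac12uPu+\frac14u^4)$ the diffusion formally reads
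$$(\partial_t+P)u=-u^3+\sqrt2\,\xi,$$
with $\xi$ a spacetime white noise. The solution is expected to be a distribution, so its cube has to be renormalized.

In flat space the theory goes back to Glimm & Jaffe [GJ]. The equation was solved locally in time by Hairer [H] and Catellier & Chouk [CC], and globally by Mourrat & Weber [MW]. Jagannath & Perkowski [JP] then reduced it to a classical PDE with rough coefficients. On manifolds, Hairer & Singh [HS] built a local theory from regularity structures. The global dynamics and the measure are due to Bailleul, Dang, Ferdinand & Tô [BDFT], with tools developed in [BDFT2]. Uniqueness of the measure is due to Bailleul [B].

### 1.1 The dynamics and the $\Phi^4_3$ measure

For $0<r<1/8$ set
$$\xi_r=e^{-rP}\xi,\qquad a_r=\frac{r^{-1/2}}{4\sqrt2\,\pi^{3/2}},\qquad b_r=\frac{|\log r|}{16\pi^2}.$$
Fix $0<\epsilon<1/6$ and let $\mathcal H=\mathcal C^{-1/2-\epsilon}(M)$. (In [BDFT] the parameter $\epsilon$ is taken small enough.) We prove Theorems 1.1–1.3 of [BDFT], together with the uniqueness statement of [B] on which the third one rests.

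**Theorem 1.1 –** *For every $\phi\in\mathcal H$ the problem*
$$(\partial_t+P)u_r=\sqrt2\,\xi_r-u_r^3+3(a_r-b_r)u_r,\qquad u_r(0)=\phi,\tag{1.1}$$
*has a global solution, unique in the class described in Section 2.2. As $r\to0$ it converges in probability in $C([0,T],\mathcal H)$, for every $T<\infty$, to a process $u$.*

**Theorem 1.2 –** *The process $u$ is Markov and Feller on $\mathcal H$. It has exactly one invariant probability measure $\mu_M$, and this measure is not Gaussian.*

**Theorem 1.3 –** *If $\iota:M_1\to M_2$ is a Riemannian isometry, the pull-back $\iota^*$ maps $\mu_{M_2}$ to $\mu_{M_1}$.*

Like [BDFT], we start from the exponential transform of [JP]. The proof then differs in four places.

- *The corrector.* In [JP, BDFT] the transform contains a term defined by an auxiliary singular equation, whose study requires paraproducts and commutator estimates. We replace it by the explicit integral (2.3). It is a relative of the semigroup paraproducts of Bailleul & Bernicot [BB], and the idea of varying a cutoff of the heat kernel comes from the renormalization group methods of Kupiainen [K] and Duch [D].
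- *The random fields.* In [BDFT] these are constructed by a microlocal extension theory and an induction over Feynman graphs. We also use Wick expansions, in the manner of [H] and Mourrat, Weber & Xu [MWX]. However, each of our factors lives at a single scale, and the Cauchy–Schwarz inequality suffices.
- *The a priori bound.* The energy estimates of [BDFT] are replaced by the local theory on a time interval of length comparable to $\|v\|_\infty^{-2}$. This is an instance of the scaling principle of Chevyrev & Gubinelli [CG]. A bound in the same norm is proved in [B] by the method of Moinat & Weber [MoW].
- *The measure.* Uniqueness follows from monotonicity, in the spirit of Dubins & Freedman [DF] and Butkovsky & Scheutzow [BS], with a deterministic shift of the noise in place of the adapted coupling of [B]. For non-Gaussianity we combine the four-point computation of Gubinelli & Hofmanová [GH] with a quartic statistic like the one of Barashkov & Gubinelli [BG]. No moment bound on $\mu_M$ is needed.

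None of the results of these works is used. The external inputs are textbook facts, collected in Appendix A. The side results of [BDFT] on extension of distributions, moments and variable couplings are not reproved.

### 1.2 Organization of the paper

Section 2 proves Theorem 1.1 and Section 3 proves Theorems 1.2 and 1.3. Both take for granted Theorem 2.1, on the convergence of a few polynomials of the noise. That theorem is proved independently in Section 4.

**Notations –** We write $L=\partial_t-\Delta$, $p_t$ for the kernel of $e^{t\Delta}$ and $d$ for the Riemannian distance. As in [BDFT], $\mathcal C^\gamma$ is the completion of $C^\infty(M)$ in the Hölder–Besov norm $\|\cdot\|_\gamma$. For an integer $\gamma\ge0$ we use the $C^\gamma$ norm, so $\|\cdot\|_0$ is the supremum norm. We fix
$$0<\kappa<\min(\epsilon,1/24),\qquad \alpha=\tfrac12+\kappa,\qquad\beta=1+2\kappa,$$
and set $C_T\mathcal C^\gamma=C([0,T],\mathcal C^\gamma)$ and $L_T\mathcal C^\gamma=L^{1/\kappa}([0,T],\mathcal C^\gamma)$. Constants implicit in $\lesssim$ never depend on $r$ or on the scales $\lambda,\lambda',\rho$. The index $r$ is usually omitted.

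## 2 – Global well-posedness and a priori bound

### 2.1 The change of unknown

**2.1.1 The enhanced noise.** Let
$$X(t)=\sqrt2\int_{-\infty}^te^{-(t-s)P}\xi_r(ds),\qquad V=3\,{:}X^2{:},\qquad U={:}X^3{:},$$
where the Wick powers are taken with the true variance $\mathbb EX^2$. For $r>0$ these fields are continuous in time with values in $C^\infty(M)$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $0<\lambda\le1$ define
$$K^\lambda f(t)=\int_0^\infty\big(\chi(s)-\chi(s/\lambda^2)\big)e^{s\Delta}f(t-s)\,ds,\qquad S_\lambda f(t)=\int_0^\infty\lambda^{-2}\chi'(s/\lambda^2)\,e^{s\Delta}f(t-s)\,ds.$$
Then $K^1=0$ and $LK^\lambda=S_1-S_\lambda$. Set
$$Y^\lambda=K^\lambda V,\qquad Z^\lambda=K^\lambda U,\qquad c^\lambda=\mathbb E|\nabla Y^\lambda|^2,\qquad N^\lambda=|\nabla Y^\lambda|^2-c^\lambda.$$
**A dot denotes $\lambda\partial_\lambda$**, and we drop the superscript when all fields are taken at the same scale. A family that vanishes at $\lambda=1$ is recovered from its derivative by $f^\lambda=-\int_\lambda^1\dot f^{\lambda'}d\lambda'/\lambda'$.

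For fixed $r>0$, both $\dot Y$ and $\dot Z$ are $O(\lambda^2)$ in every $C_T\mathcal C^k$. The fields $Y,Z,c,LY,LZ$ converge in these spaces as $\lambda\to0$, and
$$LY^0=V+S_1V,\qquad LZ^0=U+S_1U.\tag{2.1}$$
Finally put $m=3(a_r-\mathbb EX^2)+c^0-3b_r$ and
$$\begin{aligned}\Theta&=\dot Z\,\nabla Y-\dot Y\,\nabla Z,\\ \Xi&=\big(2\nabla\dot Y\cdot\nabla Z+\dot Z\,LY-\dot Y\,LZ-\dot c\,X\big)+|\nabla Y|^2\dot Z-c\,\dot YX.\end{aligned}\tag{2.2}$$

**Theorem 2.1 –** *As $r\to0$ the following convergences hold in probability.*

*(a) $m$ converges in $\mathcal C^0$, the fields $S_1V,S_1U$ converge in $C_T\mathcal C^0$, and $X,mX$ converge in $C_T\mathcal C^{-\alpha}$.*

*(b) Each family below converges in $L^1\big((0,1],d\lambda/\lambda\,;\mathcal B\big)$.*

| family | $\dot Y,\ Z\dot Y$ | $\dot Z,\ \Theta$ | $\dot N$ | $X\dot Z,\ XZ\dot Z,\ \Xi$ |
|---|---|---|---|---|
| $\mathcal B$ | $C_T\mathcal C^{1-\kappa}$ | $C_T\mathcal C^{1/3}$ | $L_T\mathcal C^{-1/4}$ | $L_T\mathcal C^{-\alpha}$ |

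*Moreover $\|\dot Z(t,x)\|_{L^2(\Omega)}+\lambda^2\|P\dot Z(t,x)\|_{L^2(\Omega)}\lesssim\lambda^{1/2}$.*

**2.1.2 The corrector.** Define
$$\Phi^\lambda=-\int_\lambda^1\big(e^YZ\dot Y\big)^{\lambda'}\,\frac{d\lambda'}{\lambda'},\qquad\Psi=e^YZ-\Phi,\tag{2.3}$$
so that $\dot\Psi=e^Y\dot Z$. With $D=L+2\nabla Y\cdot\nabla$, the Leibniz rule gives
$$D(e^Yf)=e^Y\big(Lf+f\,LY+|\nabla Y|^2f\big).\tag{2.4}$$
We want $\Psi$ to solve $D\Psi=e^Y(LZ+cX)$ up to an acceptable error. Set therefore
$$\mathcal E=D\Psi-e^Y(LZ+cX),\qquad\Gamma=\nabla\Psi-e^Y\nabla Z.$$
Both vanish at $\lambda=1$.

**Lemma 2.2 –** *One has $\dot\Gamma=e^Y\Theta$ and $\dot{\mathcal E}=e^Y\Xi+2\nabla\dot Y\cdot\Gamma$.*

**Proof –** First, $\dot\Gamma=\nabla(e^Y\dot Z)-e^Y(\dot Y\nabla Z+\nabla\dot Z)=e^Y\Theta$. Next, since $X$ does not depend on $\lambda$,
$$\dot{\mathcal E}=D(e^Y\dot Z)+2\nabla\dot Y\cdot\nabla\Psi-e^Y\big(L\dot Z+\dot cX+\dot Y\,LZ+c\dot YX\big).$$
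Apply (2.4) to $f=\dot Z$ and substitute $\nabla\Psi=e^Y\nabla Z+\Gamma$. ▷

We now take $\lambda=0$ and change the unknown to $v=e^Y(u_r-X)+\Psi$, that is
$$u_r=X-Z+e^{-Y}(v+\Phi).\tag{2.5}$$

**Proposition 2.3 –** *The transform (2.5) turns (1.1) into*
$$Lv=-Av^3+\mathcal F(v),\qquad\mathcal F(v)=B\cdot\nabla v+F_2v^2+F_1v+F_0,\tag{2.6}$$
*with $A=e^{-2Y}$ and $B=-2\nabla Y$. As $r\to0$, the fields $Y,\Phi$ converge in $C_T\mathcal C^{1-\kappa}$, the field $Z$ in $C_T\mathcal C^{1/3}$, and the $F_j$ in $L_T\mathcal C^{-\alpha}$, all in probability.*

**Proof –** The difference $w=u_r-X$ solves
$$Lw=-U-Vw-3Xw^2-w^3+(m-c)(X+w)-w.\tag{2.7}$$
Put $\Lambda=N+S_1V+m-1$. By (2.1) and (2.4),
$$Dv=\mathcal E+e^Y\big(S_1U+mX+\Lambda w-3Xw^2-w^3\big).$$
Substituting $w=\psi+e^{-Y}v$, where $\psi=e^{-Y}\Phi-Z$, we get (2.6) with
$$F_2=-3e^{-Y}(X+\psi),\qquad F_1=\Lambda-6X\psi-3\psi^2,$$
$$F_0=\mathcal E+e^Y\big(S_1U+mX+\Lambda\psi-3X\psi^2-\psi^3\big).$$

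By Lemma A.1, multiplication is continuous from $\mathcal C^{-a}\times\mathcal C^b$ to $\mathcal C^{-a}$ when $0<a<b<1$. Integrating in the scale and using Theorem 2.1, we obtain in turn the convergence, uniformly in $\lambda\in[0,1]$, of

- $Y$, $e^{\pm Y}$ and $\Phi$ in $C_T\mathcal C^{1-\kappa}$;
- $Z$ and $\Gamma$ in $C_T\mathcal C^{1/3}$;
- $N$ in $L_T\mathcal C^{-1/4}$;
- $XZ$, $XZ^2$ and $\mathcal E$ in $L_T\mathcal C^{-\alpha}$.

For $\Gamma$ and $\mathcal E$ we used Lemma 2.2, in which $\nabla\dot Y\cdot\Gamma$ pairs $\mathcal C^{-\kappa}$ with $\mathcal C^{1/3}$. The product $\Lambda\psi$ pairs $\mathcal C^{-1/4}$ with $\mathcal C^{1/3}$. Finally, $X\psi$ and $X\psi^2$ are combinations of $X,XZ,XZ^2$ with coefficients converging in $C_T\mathcal C^{1-\kappa}$. ▷

### 2.2 Local in time solutions

We study (2.6) for deterministic coefficients such that
$$A\ge1/C_*,\qquad\|A\|_{C_T\mathcal C^0}+\|B\|_{C_T\mathcal C^{-\kappa}}+\sum_j\|F_j\|_{L_T\mathcal C^{-\alpha}}\le C_*.\tag{2.8}$$
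In the rest of Section 2, constants may depend on $C_*\geq1$.

For $\sigma\in\{0,\frac12+\epsilon\}$ let $\mathcal S^\sigma_\tau$ be the space of $v\in C((0,\tau],\mathcal C^\beta)$ with finite norm
$$|\!|\!|v|\!|\!|=\sup_{0<t\le\tau}t^{\sigma/2}\big(\|v(t)\|_0+t^{\beta/2}\|v(t)\|_\beta\big).$$
Write $If(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$. A *solution* with initial value $v_0\in\mathcal C^{-\sigma}$ is an element of $\mathcal S^\sigma_\tau$ such that
$$v=f+I\big(\mathcal F(v)-Av^3\big)\tag{2.9}$$
with $f(t)=e^{t\Delta}v_0$. For this $f$ one has $|\!|\!|f|\!|\!|\lesssim\|v_0\|_{-\sigma}$. Solutions of (1.1) are likewise understood as mild solutions in $\mathcal S_T^{1/2+\epsilon}$.

**Proposition 2.4 –** *There is $\delta\in(0,1)$ with the following property. Let $R\ge1$ and $\tau\le T$ satisfy $\tau^{1-\sigma}R^2\le\delta$, and let $|\!|\!|f|\!|\!|\le R$. Then (2.9) has a unique solution with $|\!|\!|v|\!|\!|\le2R$. For $\gamma\in\{0,\beta\}$ it satisfies*
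$$t^{\gamma/2}\|I(Av^3)(t)\|_\gamma\lesssim t^{1-3\sigma/2}R^3,\qquad t^{\gamma/2}\|I\mathcal F(v)(t)\|_\gamma\lesssim t^{1/3-\sigma/2}R+t^{2/3-\sigma}R^2.\tag{2.10}$$
*Both $v\in\mathcal S^\sigma_\tau$ and $v-f\in C_\tau\mathcal C^0$ are Lipschitz functions of $f$ and of the coefficients.*

**Proof –** We prove (2.10) for any $v$ with $|\!|\!|v|\!|\!|\le2R$. The first bound follows from (A.3), since $3\sigma/2<1$. The drift pairs $\mathcal C^{-\kappa}$ with $\mathcal C^{2\kappa}$, so
$$\|I(B\cdot\nabla v)(t)\|_\gamma\lesssim R\int_0^t(t-s)^{-\frac{\gamma+\kappa}2}s^{-\frac{\sigma+\beta}2}ds\lesssim R\,t^{\frac12-\frac{3\kappa}2-\frac{\gamma+\sigma}2}.$$
Interpolation gives $\|v^j(s)\|_{\alpha+\kappa}\lesssim R^js^{-(j\sigma+\alpha+\kappa)/2}$. Lemma A.1, followed by (A.3) and Hölder's inequality in time, then yields for $j\le2$
$$\begin{aligned}\|I(F_jv^j)(t)\|_\gamma&\lesssim R^j\int_0^t(t-s)^{-\frac\gamma2}s^{-\frac{j\sigma}2}\Big((t-s)^{-\frac\alpha2}+s^{-\frac{\alpha+\kappa}2}\Big)\|F_j(s)\|_{-\alpha}\,ds\\&\lesssim R^j\,t^{\frac34-2\kappa-\frac{\gamma+j\sigma}2}.\end{aligned}$$
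All singular exponents in this integral are below $1-\kappa$, because $\sigma<2/3$ and $\kappa<1/24$. As $\frac12-\frac{3\kappa}2>\frac13$ and $\frac34-2\kappa>\frac23$, we get (2.10).

Hence the integral in (2.9) has norm at most
$$CR\big(\tau^{1-\sigma}R^2+\tau^{1/3}+\tau^{2/3-\sigma/2}R\big)\le3C\delta^{1/3}R.$$
The estimates are multilinear, so they also hold for differences. The contraction principle gives existence, uniqueness and Lipschitz dependence. The powers of $t$ on the right of (2.10) are positive, which gives the claim on $v-f$. ▷

In particular, solutions are continuous in $\mathcal C^{-\sigma}$ up to time $0$. Two solutions with the same initial value lie in a common ball, so they agree for a short time. Restarting with $\sigma=0$ shows that they agree at all times, and that a solution extends as long as $\|v(t)\|_0$ does not blow up.

### 2.3 Coming down from infinity

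**Theorem 2.5 –** *Under (2.8), for every $v_0\in\mathcal H$ the solution exists on $[0,T]$ and satisfies*
$$\|v(t)\|_0\le C(1+t^{-1/2}),\tag{2.11}$$
*with $C$ independent of $v_0$. For $v_0$ in a bounded set, $v\in C_T\mathcal H$ is a Lipschitz function of $v_0$ and of the coefficients.*

**Proof –** Suppose first that $\|v_0\|_0\le R$. After decreasing $\delta$, Proposition 2.4 applies with $\sigma=0$ and $\tau=\delta R^{-2}$. By (2.10), the function $h=I\mathcal F(v)$ satisfies $|h|\le CR^{2/3}$, and this is at most $R/4$ for large $R$.

The function $g=v-h$ solves $Lg=-Av^3$. We compare it with
$$\bar g(t)=R-C_*^{-1}(R/4)^3\,t\ \ge R/2\qquad(t\le\tau).$$
Where $g>\bar g$ we have $v\ge R/4$, hence $L(g-\bar g)\le0$. Testing against $(g-\bar g)_+$ gives $g\le\bar g$. The same argument applies to $-g$, so $|v|\le\bar g+CR^{2/3}$. Thus there are $\eta\in(0,1)$ and $R_*\ge1$ such that for all $R\ge R_*$
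$$\sup_{t\le\tau}\|v(t)\|_0\le2R,\qquad\|v(\tau)\|_0\le(1-\eta)R.$$

Set $R_k=\max\{(1-\eta)^kR,R_*\}$, $t_0=0$ and $t_{k+1}=t_k+\delta R_k^{-2}$. By induction the solution exists on each $[t_k,t_{k+1}]\cap[0,T]$ and is bounded there by $2R_k$. If $R_k>R_*$, summing a geometric series gives $t_{k+1}\lesssim R_k^{-2}$. This proves (2.11).

For $v_0\in\mathcal H$, apply this bound from a small time $s>0$ and let $s\to0$. The Lipschitz dependence follows from one application of Proposition 2.4 with $\sigma=\frac12+\epsilon$ and a bounded number of applications with $\sigma=0$. ▷

**Proof of Theorem 1.1 –** For $r>0$, equation (2.7) is itself of the form (2.6), with $A=1$ and $B=0$. So $u_r$ exists globally and is unique. Its transform $v$ belongs to $\mathcal S_T^{1/2+\epsilon}\cap C_T\mathcal H$ and solves (2.6), with
$$v_0=e^{Y(0)}\big(\phi-X(0)+Z(0)\big)-\Phi(0).$$
By Proposition 2.3, the initial value and the coefficients converge in probability. Theorem 2.5 and (2.5) give the convergence of $u_r$, uniformly over $\phi$ in bounded sets. ▷

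The limit $u(t,\phi)$ is continuous in $\phi$, and it is given by (2.5) and (2.6) with the limiting fields.

## 3 – The invariant measure

In this section $X,Y,Z,\Phi$ stand for their limits as $r\to0$. We set $\mathcal P_tF(\phi)=\mathbb EF(u(t,\phi))$.

### 3.1 Markov property and existence

**Proposition 3.1 –** *The process $u$ is Markov and Feller, and it has an invariant probability measure.*

**Proof –** Let $u_r^{(s)}$ be the solution map for the noise shifted in time by $s$. It has the law of $u_r$ and depends only on the noise after time $s$. Uniqueness gives
$$u_r(s+t,\phi)=u_r^{(s)}\big(t,u_r(s,\phi)\big).$$
These facts, and adaptedness, pass to the limit because the convergence is uniform on bounded sets. This proves the Markov property. Continuity in $\phi$ gives the Feller property.

By (2.5) and (2.11), $\sup_\phi\|u(1,\phi)\|_{-\alpha}$ is almost surely finite. The embedding $\mathcal C^{-\alpha}\subset\mathcal H$ is compact, so the laws of $u(1,\phi)$ form a tight family. By the Markov property the same is true of the laws of $u(t,\phi)$ for $t\ge1$. Any weak limit point of their time averages is invariant. ▷

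### 3.2 Uniqueness and covariance

Order $\mathcal H$ by declaring $\phi\le\phi'$ when $\phi'-\phi$ is a nonnegative distribution.

**Proposition 3.2 –** *The invariant probability measure is unique.*

**Proof –** *Step 1: monotonicity.* The difference of two solutions of (1.1) with smooth initial data solves a linear heat equation with a bounded potential. So the flow preserves the order of smooth data. Approximating $\phi$ by $e^{s\Delta}\phi$ and then letting $r\to0$, we see that $u(t,\cdot)$ is increasing. Hence $\mathcal P_t$ preserves the class of bounded continuous increasing functions.

*Step 2: a force that reverses the order.* Let $h$ be a bounded deterministic function of time supported in $[0,1]$. Replacing $\xi$ by $\xi+h/\sqrt2$ adds $e^{-r}h$ to the right side of (1.1). Under the transform (2.5), built from the original noise, this adds $e^{-r}he^Y$ to $F_0$. The forced solutions therefore converge to a limit $u^h$, with transform $v^h$. The Cameron–Martin formula for $r>0$ passes to the limit and gives, for bounded continuous $F$,
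$$\mathcal P_1F(\phi)=\mathbb E\big[\mathcal D\,F(u^h(1,\phi))\big],\qquad\mathcal D=e^{-\xi(h)/\sqrt2-\|h\|_{L^2}^2/4}>0.$$

Choose $C_*$ so that the event $\Omega_0$ on which (2.8) and $C_*^{-1}\le e^Y\le C_*$ hold on $[0,1]$ has positive probability. On $\Omega_0$, every unforced solution satisfies $|v|\le C$ on $[1/2,1]$, with $C$ deterministic. For $\tau\le1/2$ take
$$h=3CC_*\,\tau^{-1}\mathbf 1_{[1-\tau,1]}.$$
Restart from time $1-\tau$ and include $I(he^Y)$ in the free term $f$ of (2.9). For $\sigma=0$ the norm $|\!|\!|f|\!|\!|$ is bounded independently of $\tau$, and $f\ge-C+3C$ at the final time. By (2.10), $v^h(1)\ge C$ on $\Omega_0$ once $\tau$ is small enough. For this deterministic $h$,
$$u^h(1,\phi')\ge u(1,\phi)\quad\text{on }\Omega_0,\text{ for all }\phi,\phi'\in\mathcal H.$$

*Step 3: contraction.* If $F:\mathcal H\to[0,1]$ is continuous and increasing, then
$$\mathcal P_1F(\phi)-\mathcal P_1F(\phi')=\mathbb E\big[F(u(1,\phi))-\mathcal D\,F(u^h(1,\phi'))\big]\le1-\mathbb E\big[\mathbf 1_{\Omega_0}\min(1,\mathcal D)\big]<1.$$
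By Step 1 this can be iterated, so the oscillation of $\mathcal P_nF$ tends to zero. Two invariant measures therefore give the same mean to $F$. This applies to finite products $\prod_ig_i(\langle\phi,\varphi_i\rangle)$, with $\varphi_i\ge0$ smooth and $g_i:\mathbb R\to[0,1]$ continuous and increasing. These functions determine a measure on $\mathcal H$. ▷

**Proof of Theorem 1.3 –** The map $\iota^*$ intertwines the Laplacians and sends white noise to white noise. The constants $a_r,b_r$ are the same on both manifolds. So $\iota^*$ intertwines the two semigroups, and uniqueness gives the result. ▷

The same argument applied to $(u,\xi)\mapsto(-u,-\xi)$ shows that $\mu_M$ is symmetric.

### 3.3 Non-Gaussianity

The next statement completes the proof of Theorem 1.2.

**Proposition 3.3 –** *The measure $\mu_M$ is not Gaussian.*

**Proof –** Start the dynamics from $\mu_M$, independently of the noise, and evaluate all fields at time $1$. Then $u$ has law $\mu_M$, and by (2.5)
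$$u=X-Z+w,\qquad X\in\mathcal C^{-\alpha},\quad Z\in\mathcal C^{1/3},\quad w\in\mathcal C^{1-\kappa}.$$
For small $\rho>0$ let $J=\rho^2Pe^{-\rho^2P}$, so that $\|Jf\|_0\lesssim\rho^\gamma\|f\|_\gamma$ for $\gamma\le2$. The covariance of $JX$ is the kernel of $\rho^4Pe^{-2\rho^2P}$, which is $O\big(\rho^{-1}(1+d/\rho)^{-10}\big)$. Let $H_n$ be the monic Hermite polynomials associated with the variance $s(x)=\mathbb E(JX(x))^2$, and set
$$Q=\rho\int_MH_4(Ju),\qquad Q'=\rho\int_M\big(H_4(JX)-4H_3(JX)\,JZ\big).$$
The expansion $H_4(a+b)=\sum_k\binom4kH_{4-k}(a)b^k$ shows that, almost surely,
$$Q-Q'=O(\rho^{1/2-4\kappa})\longrightarrow0.\tag{3.1}$$

*The variables $Q'$ are bounded in $L^2(\Omega)$.* The first term has variance $\lesssim\rho^2\cdot\rho^{-4}\cdot\rho^3$. For the second one, the last bound of Theorem 2.1 gives
$$\|JZ(x)\|_{L^2(\Omega)}\lesssim\int_0^1\lambda^{1/2}\min(1,\rho^2/\lambda^2)\,\frac{d\lambda}\lambda\lesssim\rho^{1/2}.$$
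By hypercontractivity, $\|H_3(JX)JZ(x)\|_{L^2(\Omega)}\lesssim\rho^{-3/2}\rho^{1/2}$.

*Their means stay below a negative constant.* Fix $x$ and let $f_t=\rho^2e^{-(\rho^2+t)P}(x,\cdot)$. This is the covariance of $JX(1,x)$ with $X(1-t,\cdot)$, while $Je^{t\Delta}(x,\cdot)=-e^t\partial_tf_t$. Wick's formula, applied for $r>0$ and passed to the limit, gives
$$\mathbb E\big[H_3(JX)JZ\big](x)=-\frac32\int_0^\infty\chi(t)e^t\,\partial_t\|f_t\|_{L^4}^4\,dt\ \ge\ \frac32\big(\|f_0\|_{L^4}^4-\|f_{1/2}\|_{L^4}^4\big)\gtrsim\rho^{-1}.$$
We used that $\|f_t\|_{L^4}$ is nonincreasing, and then (A.2). Thus $\limsup_{\rho\to0}\mathbb EQ'<0$.

Suppose now that $\mu_M$ is Gaussian. It is centered by symmetry, so
$$\mathbb EQ=3\rho\int_M\big(\mathbb E(Ju)^2-s\big)^2\ge0.$$
Moreover $Q$ is a polynomial of degree $4$ in a Gaussian field. Hypercontractivity and the Paley–Zygmund inequality bound $\mathbb P\big(|Q|\ge\frac12\|Q\|_{L^2}\big)$ from below by an absolute positive constant. Since $Q$ is bounded in probability by (3.1), it is bounded in $L^2$. Then $Q-Q'$ tends to zero in $L^1$, which contradicts the two bounds on the means. ▷

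## 4 – Convergence of the random fields

This section proves Theorem 2.1. All computations are made with $r>0$.

### 4.1 A Kolmogorov type lemma

For $z=(t,x)$ and $z'=(t',x')$ write $|z-z'|=|t-t'|^{1/2}+d(x,x')$. The covariance of $X$ is
$$G(z,z')=g_{|t-t'|+2r}(x,x'),\qquad g_t=\int_t^\infty e^{-s}p_s\,ds.$$
By (A.1), the kernels $g_t$, $\nabla g_t$ and $\partial_tg_t$ are $O\big((\sqrt t+d)^{-k}\big)$ with $k=1,2,3$ respectively. Hence
$$0\le G(z,z')\lesssim|z-z'|^{-1},\qquad|G(z,\zeta)-G(z',\zeta)|\lesssim|z-z'|^\kappa\big(|z-\zeta|^{-1-\kappa}+|z'-\zeta|^{-1-\kappa}\big).\tag{4.1}$$
The second bound follows from the mean value theorem if $|z-z'|\le|z-\zeta|/2$, and from the first bound otherwise.

**Lemma 4.1 –** *Let $f$ be a random function on $M$ with values in the Wiener chaoses of degree at most $5$. Suppose that, for some $0<\gamma<3/2$ and all smooth $\varphi\ge0$,*
$$\mathbb E\langle f,\varphi\rangle^2\le C^2\iint\varphi(x)\varphi(\tilde x)\,d(x,\tilde x)^{-2\gamma}\,dx\,d\tilde x.$$
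*Then $(\mathbb E\|f\|_{-\gamma'}^p)^{1/p}\lesssim C$ for all $\gamma'>\gamma$ and $p<\infty$.*

**Proof –** Take $\varphi=p_t(x,\cdot)$. Hypercontractivity gives $\|e^{t\Delta}f(x)\|_{L^p(\Omega)}\lesssim Ct^{-\gamma/2}$. Use $\|e^{2t\Delta}f\|_0\lesssim t^{-3/(2p)}\|e^{t\Delta}f\|_{L^p(M)}$ with $p$ large, and sum over dyadic $t$ in (A.3). ▷

The covariance of $X_r(t)-X_{r'}(t')$ is
$$g_{2r}+g_{2r'}-2g_{r+r'+|t-t'|}=O\big((|r-r'|+|t-t'|)^{\kappa/2}d^{-1-\kappa}\big).$$
Lemma 4.1 and the Kolmogorov–Chentsov theorem in the parameters $(r,t)$ show that $X_r$ converges in $L^p(\Omega;C_T\mathcal C^{-\alpha})$. The same argument applies to $\theta X_r$ for a deterministic $\theta\in\mathcal C^0$, with bounds proportional to $\|\theta\|_0$. So $mX$ converges as soon as $m$ converges uniformly.

### 4.2 Wick powers at one scale

Let $q_\lambda(z,z_1)=\lambda(\lambda+|z-z_1|)^{-6}$. For $0\le a<1$, $0\le b<5$ and $\nu\ge0$,
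$$\int q_\lambda(z,z_1)\,|z-z_1|^a\,(\nu+|z_1-\zeta|)^{-b}\,dz_1\lesssim\lambda^a(\lambda+\nu+|z-\zeta|)^{-b}.\tag{4.2}$$
To see this, set $\ell=\lambda+\nu+|z-\zeta|$ and recall that parabolic balls of radius $\ell$ have volume $O(\ell^5)$. Where $\nu+|z_1-\zeta|\ge\ell/2$, use $\int q_\lambda|z-z_1|^a\,dz_1\lesssim\lambda^a$. Elsewhere $\lambda+|z-z_1|\ge\ell/2$, so $q_\lambda|z-z_1|^a\lesssim\lambda^a\ell^{-5}$, and the last factor has integral $O(\ell^{5-b})$.

**Definition –** A *block* of degree $n\in\{2,3\}$ and scale $\lambda$ is a field
$$W(z)=\int k(z,z_1)\,{:}X^n{:}(z_1)\,dz_1,$$
whose kernel is deterministic, independent of $r$, and satisfies $|k|\lesssim q_\lambda$. Kernels may be tensor valued, in which case products are scalar products. Only $|k|$ enters the estimates.

By (A.1), the fields $\lambda^{-2}\dot Y$, $\lambda^{-2}\dot Z$, $S_\lambda V$ and $S_\lambda U$ are blocks of scale $\lambda$. So are their images under $\lambda^{2i+j}\partial_t^i\nabla^j$. For any block, (4.2) gives
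$$\mathbb E|W(z)|^2\lesssim\iint q_\lambda(z,z_1)q_\lambda(z,z_2)|z_1-z_2|^{-n}\,dz_1dz_2\lesssim\lambda^{-n}.$$
This proves the last assertion of Theorem 2.1.

Apply hypercontractivity and the Sobolev inequality $\|f\|_{L^\infty}\lesssim\|f\|_{L^p}^{1-4/p}\|f\|_{W^{1,p}}^{4/p}$ on $[0,T]\times M$, with $p$ large. For the four blocks above we obtain
$$\big(\mathbb E\|W\|^p_{C_T\mathcal C^\gamma}\big)^{1/p}\lesssim\lambda^{-n/2-\gamma-\delta}\qquad(\gamma\ge0,\ \delta>0,\ p<\infty).\tag{4.3}$$
At fixed $\lambda$, the covariance $\mathbb EW_r(z)W_{r'}(z)$ converges as $r,r'\to0$ by dominated convergence. So $W_r(z)$ is Cauchy in $L^2(\Omega)$, and so are its derivatives. The same Sobolev inequality shows that these four blocks converge in every $L^p(\Omega;C_T\mathcal C^\gamma)$. By integration in the scale, so do $Y^\lambda$ and $Z^\lambda$ for $\lambda>0$.

### 4.3 The product of two blocks

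If $W'=\int k'U$ is a block of degree $3$, we write $\partial W'=\int k'V$. Thus $\partial$ replaces $Z$ by $Y$.

**Lemma 4.2 –** *Let $W,W'$ be blocks of degrees $n,n'$ and scales $\lambda,\lambda'$, and set $\nu=\min(\lambda,\lambda')$. At any fixed time, the following bounds hold in every $L^p(\Omega)$, uniformly in that time.*

*(i) If $n=n'=2$, then $\lambda\lambda'\,\|WW'-\mathbb E[WW']\|_{-1/4}\lesssim\nu^{\kappa/2}$.*

*(ii) If $n=2$ and $n'=3$, then $\lambda\lambda'\,\|WW'-\mathbb E[W\,\partial W']X\|_{-\alpha}\lesssim\nu^{\kappa/2}$.*

*(iii) If $n'=3$, then $\lambda'^2\,\|XW'\|_{-\alpha}\lesssim\lambda'^{1/2}$.*

**Proof –** Wick's formula gives $WW'=\sum_\ell\ell!\binom n\ell\binom{n'}\ell T_\ell$, where
$$T_\ell(z)=\iint k(z,z_1)k'(z,z_2)\,G(z_1,z_2)^\ell\,{:}X(z_1)^{n-\ell}X(z_2)^{n'-\ell}{:}\,dz_1dz_2.$$
Let $z=(t,x)$, $\tilde z=(t,\tilde x)$ and $d=d(x,\tilde x)$. Denote by $[\![\cdot]\!]$ integration in $z_1,z_2,\tilde z_1,\tilde z_2$ against
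$$q_\lambda(z,z_1)\,q_{\lambda'}(z,z_2)\,q_\lambda(\tilde z,\tilde z_1)\,q_{\lambda'}(\tilde z,\tilde z_2).$$

*At most one contraction.* By (A.4), $\mathbb E\langle T_\ell,\varphi\rangle^2\lesssim\iint\varphi(x)\varphi(\tilde x)\,C_\ell\,dx\,d\tilde x$ for $\varphi\ge0$, with
$$C_\ell=\big[\!\!\big[G(z_1,z_2)^\ell G(\tilde z_1,\tilde z_2)^\ell\cdot G(z_1,\tilde z_1)^{n-\ell}G(z_2,\tilde z_2)^{n'-\ell}\big]\!\!\big].$$
For $\ell=0$ this integral factorizes. For $\ell=1$, apply Cauchy–Schwarz to the two pairs of factors. Both resulting integrals factorize, and all powers of $G$ are at most $4$. Hence (4.2) gives
$$C_\ell\lesssim(\lambda+\lambda')^{-2\ell}(\lambda+d)^{\ell-n}(\lambda'+d)^{\ell-n'}\qquad(\ell\le1).\tag{4.4}$$
This expression is symmetric in the two blocks, so assume $\lambda\le\lambda'$ to bound it. Since $n'\ge2$, we have $\lambda'^{2-2\ell}(\lambda'+d)^{\ell-n'}\le(\lambda+d)^{2-\ell-n'}$. Therefore
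$$(\lambda\lambda')^2C_\ell\lesssim\nu^2(\nu+d)^{2-n-n'}\le\nu^\kappa d^{\,4-n-n'-\kappa}.$$
Lemma 4.1 now bounds the terms $\ell\le1$ in (i) and (ii). In (i) the term $\ell=2$ is the mean, so (i) is proved.

*Two contractions in (ii).* After subtraction of $\mathbb E[W\partial W']X$, the remaining term is
$$6\iint k(z,z_1)k'(z,z_2)\,G(z_1,z_2)^2\big(X(z_2)-X(z)\big)\,dz_1dz_2.$$
By (4.1) and Cauchy–Schwarz, its covariance is bounded by a multiple of
$$\big[\!\!\big[G(z_1,z_2)^4G(\tilde z_1,\tilde z_2)^4\big]\!\!\big]^{1/2}\sum_{\zeta\in\{z,z_2\},\ \tilde\zeta\in\{\tilde z,\tilde z_2\}}\big[\!\!\big[\,|z-z_2|^{2\kappa}|\zeta-\tilde\zeta|^{-2-2\kappa}\big]\!\!\big]^{1/2}.$$
By (4.2) this is $\lesssim(\lambda+\lambda')^{-4}\lambda'^\kappa d^{-1-\kappa}$. After multiplication by $(\lambda\lambda')^2$ it is $\lesssim\nu^\kappa d^{-1-\kappa}$, and Lemma 4.1 gives (ii).

*Proof of (iii).* The derivation of (4.4) also applies to $W=X$, with $n=1$, $\lambda=0$ and a Dirac mass in place of $q_\lambda$. For $\ell=0,1$ it gives $\lambda'^4C_\ell\lesssim\lambda'/d$. Apply Lemma 4.1. ▷

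### 4.4 The counterterms

**Lemma 4.3 –** *The functions $\mathbb EX^2-a_r$ and $c^0-3b_r$ converge uniformly on $M$ as $r\to0$.*

**Proof –** Let $\bar p_t$ be the heat kernel of $\mathbb R^3$ and $\bar g_t=\int_t^\infty\bar p_s\,ds$. Then $\mathbb EX^2(x)=g_{2r}(x,x)$ and $a_r=\bar g_{2r}(0)$. By (A.2), $e^{-s}p_s(x,x)-\bar p_s(0)=O(s^{-1/2})$ near $s=0$. This proves the first claim.

*Reduction to flat space.* Since $\mathbb EV(z)V(z')=18G(z,z')^2$, we have
$$c^0(x)=18\int_0^1\!\!\int_0^1\chi(s)\chi(s')\,\mathcal I_r\,ds\,ds',\qquad\mathcal I_r=\iint\nabla_xp_s(x,y)\cdot\nabla_xp_{s'}(x,y')\,g_{|s-s'|+2r}(y,y')^2\,dy\,dy'.$$
Let $\bar{\mathcal I}_r$ be the same integral on $\mathbb R^3$, with $\bar p$ and $\bar g$. Write $|y|=d(x,y)$ and $\ell=\sqrt s+\sqrt{s'}+|y|+|y'|$. Each integrand is bounded, in its own metric, by a multiple of
$$\omega=(ss')^{-2}\big(1+|y|/\sqrt s\big)^{-10}\big(1+|y'|/\sqrt{s'}\big)^{-10}d(y,y')^{-2}.$$

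Use normal coordinates on a ball of fixed small radius about $x$. There the volume density and the ratio $d(y,y')/|y-y'|$ are $1+O(\ell)$. By (A.2), $\nabla_xp_s(x,y)$ differs from its flat counterpart by $O\big(s^{-1}(1+|y|/\sqrt s)^{-10}\big)$, and
$$g_t(y,y')=\bar g_t\big(d(y,y')\big)+O(1)=\bar g_t(y-y')+O\big(\ell/|y-y'|\big).$$
So the two integrands differ by $O(\ell\omega)$ in this ball. If $y$ or $y'$ lies outside it, then $\ell\gtrsim1$ and each integrand is $O(\ell\omega)$. Integrating first in the variable attached to the larger of $s$ and $s'$, we get
$$\big|\chi(s)\chi(s')\mathcal I_r-\bar{\mathcal I}_r\big|\lesssim(ss')^{-1/2}(s+s')^{-1/2}.$$
The cutoffs are harmless here, as they differ from $1$ only where $\ell\gtrsim1$. The right side is integrable on $[0,1]^2$. For $s\ne s'$, both $\mathcal I_r$ and $\bar{\mathcal I}_r$ converge uniformly in $x$. Hence $c^0-\bar c_r$ converges uniformly, where $\bar c_r=18\iint\bar{\mathcal I}_r\,ds\,ds'$.

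*The flat constant.* Integration by parts gives $\bar{\mathcal I}_r=-\int(\partial_t\bar p)_{s+s'}\,\bar g_{|s-s'|+2r}^2$. Integrating in $s+s'$ at fixed $t=|s-s'|$, we find
$$\bar c_r=18\int_0^1\!\!\int_{\mathbb R^3}(\bar p_t-\bar p_{2-t})\,\bar g_{t+2r}^2\,dy\,dt.$$
The contribution of $\bar p_{2-t}$ converges. By scaling, that of $\bar p_t$ equals $18\int_{2r}^\infty f(a)\,da/a$, where $f(a)=\int\bar p_1\bar g_{1+a}^2$. The function $f$ is Lipschitz and is $O(1/a)$ at infinity. So $\bar c_r-18f(0)|\log r|$ converges. Since $\bar g_1(y)=\operatorname{erf}(|y|/2)/(4\pi|y|)$,
$$f(0)=(4\pi)^{-5/2}\int_0^\infty e^{-a^2/4}\operatorname{erf}(a/2)^2\,da=(4\pi)^{-5/2}\,\frac{\sqrt\pi}3=\frac1{96\pi^2}.$$
Thus $18f(0)|\log r|=3b_r$. ▷

### 4.5 Completing the estimates

**Proof of Theorem 2.1 –** Part (a) follows from Sections 4.1 and 4.2 and Lemma 4.3.

For (b), fix first $\lambda>0$. Each family is a polynomial in smooth fields that converge by Section 4.2, and it is at most linear in $X$. So it converges in $L^1(\Omega;\mathcal B)$. By dominated convergence, it remains to bound its norm in $L^1(\Omega;\mathcal B)$ by a positive power of $\lambda$, uniformly in $r$.

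*The regular terms.* Say that a family has *order $a$* if its norm in $L^p(\Omega;C_T\mathcal C^\gamma)$ is $\lesssim\lambda^{a-\gamma-\delta}$ for all $\gamma\ge0$, $\delta>0$ and $p<\infty$. Orders add under products, and a gradient lowers the order by one. If $\dot f$ has order $a$ and $f^1=0$, then $f$ has order $\min(a,0)$.

By (4.3), $\dot Y$ has order $1$ and $\dot Z$ has order $1/2$. Hence $Z$, $\nabla Y$ and $c$ have order $0$, and $\nabla Z$ has order $-1/2$. It follows that
$$\dot Y,\ Z\dot Y,\ c\dot Y\ \text{ have order }1,\qquad\dot Z,\ \Theta,\ |\nabla Y|^2\dot Z\ \text{ have order }1/2.$$
This settles the first two columns of the table. It also settles the last two terms of $\Xi$, since $\|c\dot YX\|_{-\alpha}\lesssim\|c\dot Y\|_{3/4}\|X\|_{-\alpha}$.

*The singular terms.* Moment bounds at fixed time control the $L_T$ norms, by Fubini's theorem. Lemma 4.2(iii) bounds $X\dot Z$ by $\lambda^{1/2}$. Integrating (4.3) in the scale bounds $Z^\lambda$ in $C_T\mathcal C^{3/4}$ by $\lambda^{-1/4-\delta}$. So $XZ\dot Z$ is bounded by $\lambda^{1/4-\delta}$.

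Next, $\nabla\dot Y^\lambda$ is $\lambda$ times a block of scale $\lambda$. The fields $\nabla Y^\lambda$ and $\nabla Z^\lambda$ are integrals over $[\lambda,1]$, against $d\lambda'/\lambda'$, of $\lambda'$ times a block of scale $\lambda'$. As $\dot c=2\,\mathbb E[\nabla\dot Y\cdot\nabla Y]$, parts (i) and (ii) of Lemma 4.2 bound
$$\dot N=2\nabla\dot Y\cdot\nabla Y-\dot c\qquad\text{and}\qquad2\nabla\dot Y\cdot\nabla Z-\dot cX$$
by $\lambda^{\kappa/2}|\log\lambda|$.

Finally, $LY$ and $LZ$ are differences of blocks of scales $1$ and $\lambda$. Since $\lambda^2\le\lambda\lambda'$ for $\lambda'\in\{\lambda,1\}$, part (ii) bounds
$$\dot Z\,LY-\mathbb E[\dot Y\,LY]\,X\qquad\text{and}\qquad\dot Y\,LZ-\mathbb E[\dot Y\,LY]\,X$$
by $\lambda^{\kappa/2}$. The two subtracted terms are equal, so they cancel in the difference $\dot Z\,LY-\dot Y\,LZ$. This accounts for all the terms in (2.2). ▷

## Appendix A – Classical facts

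**The heat kernel.** The Minakshisundaram–Pleijel expansion [BGV, Chapter 2] gives, for $0<t\le1$ and $d=d(x,y)$,
$$|\partial_t^i\nabla_x^jp_t(x,y)|\lesssim t^{-(3+j)/2-i}\,(1+d/\sqrt t)^{-10}\qquad(i,j\ge0).\tag{A.1}$$
For $d$ small and $\bar p_t(d)=(4\pi t)^{-3/2}e^{-d^2/4t}$, it also gives
$$\big|\nabla_x^j\big(p_t(x,y)-\bar p_t(d)\big)\big|\lesssim t^{-(1+j)/2}\,(1+d/\sqrt t)^{-10}\qquad(j=0,1).\tag{A.2}$$
For $t\ge1$ the kernel and its derivatives are bounded.

**Hölder spaces.** For $0<t\le1$, $\gamma\le\gamma'$ and $a>0$ one has
$$\|e^{t\Delta}f\|_{\gamma'}\lesssim t^{-(\gamma'-\gamma)/2}\|f\|_\gamma,\qquad\|f\|_{-a}\simeq\sup_{0<t\le1}t^{a/2}\|e^{t\Delta}f\|_0.\tag{A.3}$$
The gradient maps $\mathcal C^\gamma$ to $\mathcal C^{\gamma-1}$, and $\|f\|_{\theta\gamma}\lesssim\|f\|_0^{1-\theta}\|f\|_\gamma^\theta$ for $\gamma>0$ and $0\le\theta\le1$. The embedding $\mathcal C^{\gamma'}\subset\mathcal C^\gamma$ is compact for $\gamma<\gamma'$. See [BCD, Chapter 2] and [T, Chapter 7].

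We use Young's product estimate in the following sharper form. Vector fields are handled componentwise.

**Lemma A.1 –** *For $0<a<b<1$ and $0<t\le1$,*
$$\|e^{t\Delta}(fg)\|_0\lesssim\|f\|_{-a}\big(t^{-a/2}\|g\|_0+\|g\|_b\big).$$
*In particular $\|fg\|_{-a}\lesssim\|f\|_{-a}\|g\|_b$.*

**Proof –** By density, take $f,g$ smooth. With $f_s=e^{s\Delta}f$ and $g_s=e^{s\Delta}g$, Duhamel's formula gives
$$e^{t\Delta}(fg)=f_tg_t+2\int_0^te^{(t-s)\Delta}(\nabla f_s\cdot\nabla g_s)\,ds.$$
By (A.3) the integrand is $O\big(s^{(b-a)/2-1}\|f\|_{-a}\|g\|_b\big)$. ▷

**Gaussian analysis.** On a finite sum of Wiener chaoses, all $L^p(\Omega)$ norms with $p<\infty$ are equivalent, with constants depending only on $p$ and the degree. This is what we call hypercontractivity. For a continuous centered Gaussian field $X$ with bounded covariance $G$, and a finite signed measure $\pi$,
$$\mathbb E\Big(\int{:}X(z_1)\cdots X(z_k){:}\,\pi(dz)\Big)^2\le k!\iint\prod_{i=1}^kG(z_i,\tilde z_i)\,\pi(dz)\,\pi(d\tilde z).\tag{A.4}$$
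Indeed, symmetrization is an orthogonal projection on the $k$-th tensor power of the Gaussian space. These facts, Wick's formula and the Cameron–Martin formula can be found in [J].
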